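\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\gb}{\mathfrak b}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfV}{\mathbf V}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title{Partitioning the product of two regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\square(\kappa)$ implies the ordinal relation
$\kappa\cdot\lambda\nrightarrow(\kappa\cdot\lambda,3)^2$ when $\kappa$ is
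regular and $\lambda<\kappa$ is the successor of a regular cardinal, assuming
$\gb<\kappa$ if $\lambda=\aleph_1$. Consequently
GCH $+\ \omega_3\cdot\omega_1\to(\omega_3\cdot\omega_1,3)^2$ is equiconsistent
with a weakly compact cardinal. So is
$\omega_4\cdot\omega_2\to(\omega_4\cdot\omega_2,3)^2$, with no assumption on
cardinal arithmetic.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We determine the consistency strength, under GCH, of the partition relation
$\omega_3\cdot\omega_1\to(\omega_3\cdot\omega_1,3)^2$.

For background on ordinal partition relations see \cite{HL10}.
Erd\H os and Hajnal \cite{EH71} derived
$\lambda^+\cdot\lambda\nrightarrow(\lambda^+\cdot\lambda,3)^2$ from GCH.
For regular $\lambda$ the hypothesis was weakened by Larson \cite{La98} and by
Lambie-Hanson and Weinert \cite{LW19}. Some hypothesis is needed at
$\lambda=\omega$, by Baumgartner \cite{Ba89}.

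The situation changes when there is a cardinal between the two factors.
Shelah and Stanley \cite{SS87} proved that CH implies
$\omega_2\cdot\omega\to(\omega_2\cdot\omega,3)^2$, and that the next case,
$\omega_3\cdot\omega_1\to(\omega_3\cdot\omega_1,3)^2$, consistently fails.
In \cite{SS93} they obtained the consistency of this positive relation from a
weakly compact cardinal.

Closest to the present work, Stanley, Velleman and Morgan \cite{SVM91} proved
$\omega_3\cdot\omega_1\nrightarrow(\omega_3\cdot\omega_1,3)^2$ from
$2^{\aleph_1}=\aleph_2$ and a simplified $(\omega_2,1)$-morass with linear
limits; a morass construction was also given by Miyamoto. Hence, if
$2^{\aleph_1}=\aleph_2$, the positive relation makes one of
$\aleph_2,\aleph_3$ inaccessible in $\bfL$. As far as we know, the gap between
an inaccessible and a weakly compact cardinal has remained since then.

The notions involved are the following.

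\begin{definition}\label{d1}
1) For ordinals $\xi,\zeta$, the relation $\xi\to(\zeta,3)^2$ says that every
triangle-free graph on $\xi$ has an independent set of order type $\zeta$.

\noindent
2) For regular $\kappa>\aleph_0$, the principle $\square(\kappa)$ says that
there is a sequence $\langle C_\delta:\delta<\kappa\text{ limit}\rangle$ such
that:
\begin{enumerate}
\item[(a)] $C_\delta$ is a club of $\delta$;
\item[(b)] $C_\gamma=C_\delta\cap\gamma$ for every limit point $\gamma<\delta$
of $C_\delta$;
\item[(c)] no club $C$ of $\kappa$ satisfies $C_\gamma=C\cap\gamma$ for all its
limit points $\gamma<\kappa$.
\end{enumerate}

\noindent
3) $\Pr_1(\lambda,\lambda,\mu,\aleph_0)$ says that there is
$\mathbf c:[\lambda]^2\to\mu$ with the following property. For every $i<\mu$,
every family of $\lambda$ pairwise disjoint non-empty finite subsets of
$\lambda$ has members $a,b$ such that $\max(a)<\min(b)$ and $\mathbf c$ is
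constantly $i$ on $a\times b$.
\end{definition}

Here we close the gap: if $2^{\aleph_0}\le\aleph_2$, or just
$\gb\le\aleph_2$, and
$\omega_3\cdot\omega_1\to(\omega_3\cdot\omega_1,3)^2$, then $\square(\aleph_3)$
fails, so $\aleph_3$ is weakly compact in $\bfL$. The proof uses walks on
ordinals in place of morasses. It applies to $\kappa\cdot\lambda$ for any
successor $\lambda$ of a regular cardinal and any regular $\kappa>\lambda$, and
for $\lambda>\aleph_1$ it needs no cardinal arithmetic. This is
Theorem \ref{main}. In \S2 we supply the matching upper bound and state the
equiconsistencies.

We shall quote the following results.

\begin{fact}\label{f1}
1) (Todor\v cevi\'c \cite{To87}, building on Jensen.) If $\kappa>\aleph_1$ is
regular and is not weakly compact in $\bfL$, then $\square(\kappa)$ holds.

\noindent
2) (Todor\v cevi\'c, see \cite[Ch.~3, 7, 9]{To07}.) If $\mu$ is an infinite
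cardinal, and $\mu$ is regular or $\square_\mu$ holds, then there is
$\rho:[\mu^+]^2\to\mu$ such that for all $\alpha<\beta<\gamma<\mu^+$ and
$i<\mu$:
\begin{enumerate}
\item[(a)] $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$;
\item[(b)] $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$;
\item[(c)] $|\{\xi<\alpha:\rho(\xi,\alpha)\le i\}|<\mu$.
\end{enumerate}

\noindent
3) $\Pr_1(\mu^+,\mu^+,\mu,\aleph_0)$ holds if $\mu>\aleph_0$ is regular
(Shelah \cite[Ch.~III, \S4]{Sh94}, \cite{Sh97}). It also holds if
$\mu>\aleph_0$ and $\square(\mu^+)$ holds, in particular under $\square_\mu$
(Rinot \cite{Ri14}).
\end{fact}

\begin{notation}
1) Products $\kappa\cdot\xi$ are ordinal products. We identify $\kappa\cdot\xi$
with $\xi\times\kappa$ ordered lexicographically, and call
$\{\alpha\}\times\kappa$ the $\alpha$-th column.

\noindent
2) $\gb$ is the least size of a subset of ${}^\omega\omega$ which is unbounded
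modulo finite. It is a regular uncountable cardinal.

\noindent
3) $u\sd v$ is the symmetric difference. For sets of ordinals, $a<b$ means that
each member of $a$ is below each member of $b$. Limit ordinals are non-zero.
\end{notation}

\section{A negative partition theorem}

This section is devoted to the following.

\begin{theorem}\label{main}
We have $\kappa\cdot\lambda\nrightarrow(\kappa\cdot\lambda,3)^2$, and even
$\kappa\cdot\xi\nrightarrow(\kappa\cdot\lambda,3)^2$ for every $\xi<\lambda^+$,
when:
\begin{enumerate}
\item[(a)] $\kappa$ is regular and $\square(\kappa)$ holds;
\item[(b)] $\lambda=\mu^+<\kappa$, where $\mu$ is infinite, and $\mu$ is regular
or $\square_\mu$ holds;
\item[(c)] if $\mu=\aleph_0$, then $\gb<\kappa$ or
$\Pr_1(\aleph_1,\aleph_1,\aleph_0,\aleph_0)$ holds.
\end{enumerate}
\end{theorem}

\begin{remark}
1) Stages A and B reduce the theorem to a problem on $\lambda$. After the
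preparation in Stage C, we solve that problem in Stage D if $\mu=\aleph_0$ and
$\gb<\kappa$, and in Stage E if $\Pr_1(\lambda,\lambda,\mu,\aleph_0)$ holds.
By \ref{f1}(3) this covers all cases. The result on $\omega_3\cdot\omega_1$
stated in \S0 needs only Stages A--D.

\noindent
2) Walks, and the argument for $\odot_3(a)$ below, are due to Todor\v cevi\'c
\cite{To87}, \cite{To07}. The function $d$ of Stage C is a variant of his
injective form of $\rho$. Labelling the points of a walk by stationary sets and
reading off a maximal label is a technique of Shelah, see
\cite[Ch.~III, \S4]{Sh94} and \cite[\S1]{Sh21}. Statement $\odot_1$ is a variant
of a lemma of Rinot \cite{Ri14}. Ordinal-valued subadditive colourings were
obtained from $\square(\kappa)$ by Lambie-Hanson and L\"ucke \cite{LL18}; we
need a version whose values are finite sets.

\noindent
3) We do not know whether clause (c) can be omitted.
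\end{remark}

\begin{proof}[Proof of \ref{main}]\

\stage{A} Walks on $\kappa$.

Let $I$ be any set whose cardinality $\theta$ is an infinite regular cardinal
below $\kappa$. We call its members labels. Let
$\langle C_\delta:\delta<\kappa\text{ limit}\rangle$ witness $\square(\kappa)$,
and put $C_{\beta+1}=\{\beta\}$.
\begin{enumerate}
\item[$\odot_1$] There are $\xi_*<\kappa$ and distinct sets
$x_\tau\subseteq\xi_*$ $(\tau\in I)$ such that each set
$S_\tau=\{\delta\in(\xi_*,\kappa):\delta\text{ is limit},\
C_\delta\cap\xi_*=x_\tau\}$ is stationary.
\end{enumerate}
[Why? For $\xi<\kappa$ let $T_\xi$ be the set of all $x\subseteq\xi$ such that
$C_\delta\cap\xi=x$ for stationarily many $\delta$. Assume toward a
contradiction that $|T_\xi|<\theta$ for all $\xi$.

For limit $\delta>\xi$, the set $C_\delta\cap\xi$ is finite or is the union of
a finite set and some $C_\gamma$ with $\gamma\le\xi$. So it has fewer than
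$\kappa$ possible values. Hence $T_\xi\ne\emptyset$, and for $\xi<\xi'$ the map
$x\mapsto x\cap\xi$ takes $T_{\xi'}$ onto $T_\xi$.

For each $\xi$ of cofinality $\theta$ there is $\zeta<\xi$ such that
$x\mapsto x\cap\zeta$ is one-to-one on $T_\xi$. By Fodor's lemma one $\zeta$
works for unboundedly many $\xi$, and therefore for all $\xi\ge\zeta$. Fix
$x\in T_\zeta$. It has a unique extension in each $T_\xi$ with $\xi\ge\zeta$;
let $C$ be the union of these extensions.

Given $\xi\ge\zeta$, the ordinal $\min(C_\delta\setminus\xi)$ has a constant
value $\gamma$ on a stationary set of $\delta$ with
$C_\delta\cap\xi=C\cap\xi$. Then $(C\cap\xi)\cup\{\gamma\}\in T_{\gamma+1}$, so
$\gamma\in C$. Thus $C$ is unbounded. If $\gamma<\kappa$ is a limit point of
$C$, choose a limit $\delta>\gamma$ with
$C_\delta\cap(\gamma+1)=C\cap(\gamma+1)$. Then $\gamma\in C$ and
$C\cap\gamma=C_\gamma$. This contradicts \ref{d1}(2)(c).]

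Let $K=(\xi_*,\kappa)$, and for $\beta\in K$ let
$h(\beta)=\{\tau\in I:\beta\in S_\tau\}$, a set with at most one member. For
$\gamma\le\beta$ in $K$, define the finite set of labels met on the walk from
$\beta$ to $\gamma$ by
\[
H(\gamma,\gamma)=\emptyset,\qquad
H(\gamma,\beta)=h(\beta)\cup H(\gamma,\min(C_\beta\setminus\gamma))
\quad\text{if }\gamma<\beta.
\]
\begin{enumerate}
\item[$\odot_2$] If $\delta\le\beta$ are in $K$ and $\delta$ is a limit, then
for some finite $z\subseteq I$ we have $H(\gamma,\beta)=z\cup H(\gamma,\delta)$
for all large enough $\gamma<\delta$.
\end{enumerate}
[Why? Use induction on $\beta$; the case $\beta=\delta$ is trivial. If
$\delta<\beta$ is a limit point of $C_\beta$, then
$C_\delta=C_\beta\cap\delta$ and $h(\delta)=h(\beta)$, so $z=\emptyset$ works.
Otherwise $\min(C_\beta\setminus\gamma)=\min(C_\beta\setminus\delta)$ for all
large enough $\gamma<\delta$. This ordinal lies in $[\delta,\beta)$, and we
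apply the induction hypothesis to it.]

For $\beta'<\beta$ in $K$ let
\[
\Lambda(\beta',\beta)=\bigcup\{H(\gamma,\beta')\sd H(\gamma,\beta):
\gamma\in K,\ \gamma\le\beta'\}.
\]
\begin{enumerate}
\item[$\odot_3$]
\begin{enumerate}
\item[(a)] $\Lambda(\beta',\beta)$ is finite.
\item[(b)] If $\beta''<\beta'<\beta$, then
$\Lambda(\beta'',\beta')\sd\Lambda(\beta'',\beta)\subseteq\Lambda(\beta',\beta)$.
\item[(c)] If $\tau\in I$ and $Z\subseteq K$ is unbounded, then
$\tau\in\Lambda(\gamma,\beta)$ for some $\gamma<\beta$ in $Z$.
\item[(d)] If $\tau\in I$ and $B\subseteq K$ is unbounded, then for every large
enough $\gamma<\kappa$ there are unboundedly many $\beta\in B$ with
$\tau\in\Lambda(\gamma,\beta)$.
\end{enumerate}
\end{enumerate}
[Why? If (a) fails, there are an increasing sequence of ordinals
$\gamma_n\le\beta'$ and distinct labels
$\tau_n\in H(\gamma_n,\beta')\sd H(\gamma_n,\beta)$. Let
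$\delta=\sup_n\gamma_n$, and let $z',z$ be given by $\odot_2$ for $\beta',\beta$.
Then $\tau_n\in z\cup z'$ for all large $n$, which is impossible.

For (b), let $\tau\notin\Lambda(\beta',\beta)$. Then
$\tau\in H(\gamma,\beta')\Leftrightarrow\tau\in H(\gamma,\beta)$ for all
$\gamma\le\beta''$ in $K$. Hence
$\tau\in\Lambda(\beta'',\beta')\Leftrightarrow\tau\in\Lambda(\beta'',\beta)$.

For (c), choose $\delta\in S_\tau$ with $\sup(Z\cap\delta)=\delta$, and
$\beta\in Z$ above $\delta$. For large enough $\gamma\in Z\cap\delta$ we have
$\tau\in H(\gamma,\delta)\subseteq H(\gamma,\beta)$, while
$H(\gamma,\gamma)=\emptyset$.

For (d), let $Z$ be the set of $\gamma\in K$ for which the conclusion fails.
If $\gamma<\gamma'$ are in $Z$, then
$\tau\notin\Lambda(\gamma,\beta)\cup\Lambda(\gamma',\beta)$ for large
$\beta\in B$, so $\tau\notin\Lambda(\gamma,\gamma')$ by (b). By (c), $Z$ is
bounded.]

Only $\odot_3$ is used from now on. As $K$ has order type $\kappa$, we rename
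its members and regard $\Lambda$ as defined on all pairs from $\kappa$.

\stage{B} The graph.

A \emph{scheme} consists of a set $I$ as in Stage A, together with families
$P_{\alpha,\alpha'}$ of finite subsets of $I$, for $\alpha<\alpha'<\lambda$,
which satisfy the following two demands.
\begin{enumerate}
\item[$\boxplus_1$] There are no $\alpha<\alpha'<\alpha''<\lambda$ and
$u_1\in P_{\alpha,\alpha'}$, $u_2\in P_{\alpha',\alpha''}$,
$u_3\in P_{\alpha,\alpha''}$ with $u_2\sd u_3\subseteq u_1$.
\item[$\boxplus_2$] Suppose that $A\in[\lambda]^\lambda$ and that
$s_\alpha,v_{\alpha,\tau}$ are finite subsets of $I$ for $\alpha\in A$ and
$\tau\in I$. Then there are $\alpha<\alpha'$ in $A$ and
$\tau\in I\setminus s_{\alpha'}$ such that
\[
\tau\in u\subseteq s_{\alpha'}\cup v_{\alpha,\tau}
\quad\Longrightarrow\quad u\in P_{\alpha,\alpha'}.
\]
\end{enumerate}
We show that the theorem follows from the existence of a scheme. Define a graph
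on $\lambda\times\kappa$ by joining $(\alpha,\beta)$ and $(\alpha',\beta')$ when
\[
\alpha<\alpha',\qquad\beta'<\beta,\qquad
\Lambda(\beta',\beta)\in P_{\alpha,\alpha'}.
\]
\begin{enumerate}
\item[$\boxplus_3$] The graph has no triangle.
\end{enumerate}
[Why? The vertices of a triangle can be listed as
$(\alpha,\beta),(\alpha',\beta'),(\alpha'',\beta'')$ with
$\alpha<\alpha'<\alpha''$ and $\beta''<\beta'<\beta$. By $\odot_3(b)$, the sets
$u_1=\Lambda(\beta',\beta)$, $u_2=\Lambda(\beta'',\beta')$ and
$u_3=\Lambda(\beta'',\beta)$ contradict $\boxplus_1$.]
\begin{enumerate}
\item[$\boxplus_4$] If $A\in[\lambda]^\lambda$ and $B_\alpha\subseteq\kappa$ is
unbounded for each $\alpha\in A$, then
$\bigcup_{\alpha\in A}\{\alpha\}\times B_\alpha$ contains an edge.
\end{enumerate}
[Why? Since $\lambda,|I|<\kappa$, there is one $\gamma<\kappa$ which is as in
$\odot_3(d)$ for all pairs $(\tau,B_\alpha)$. Choose $\beta_\alpha\in B_\alpha$
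above $\gamma$, and $\delta<\kappa$ above all the $\beta_\alpha$. For
$\alpha\in A$ and $\tau\in I$ choose $\beta_{\alpha,\tau}\in B_\alpha$ above
$\delta$ with $\tau\in\Lambda(\gamma,\beta_{\alpha,\tau})$. Apply $\boxplus_2$ to
\[
s_\alpha=\Lambda(\gamma,\beta_\alpha)\cup\Lambda(\beta_\alpha,\delta),
\qquad v_{\alpha,\tau}=\Lambda(\delta,\beta_{\alpha,\tau}),
\]
getting $\alpha,\alpha',\tau$. Put $\beta=\beta_{\alpha,\tau}$,
$\beta'=\beta_{\alpha'}$ and $u=\Lambda(\beta',\beta)$. We have
$\tau\in\Lambda(\gamma,\beta)\setminus\Lambda(\gamma,\beta')$, so $\tau\in u$ by
$\odot_3(b)$. Applying $\odot_3(b)$ to $\beta'<\delta<\beta$ gives
$u\subseteq s_{\alpha'}\cup v_{\alpha,\tau}$. So $(\alpha,\beta)$ is joined to
$(\alpha',\beta')$.]

Now let $\xi<\lambda^+$, and pull the graph back to $\xi\times\kappa$ along an
injection of $\xi$ into $\lambda$. A set $X\subseteq\xi\times\kappa$ of type
$\kappa\cdot\lambda$ consists of $\lambda$ consecutive blocks of type $\kappa$.
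As $|\xi|<\kappa$, each block has $\kappa$ points in some column, and different
blocks give different columns. So $X$ contains an edge by $\boxplus_4$.

It remains to construct a scheme.

\stage{C} Weights.

Let $\rho:[\lambda]^2\to\mu$ be as in \ref{f1}(2), put $\rho(\alpha,\alpha)=0$,
and let
\[
F_i(\alpha)=\{\xi\le\alpha:\rho(\xi,\alpha)\le i\}.
\]
Then $|F_i(\alpha)|<\mu$, and the two inequalities for $\rho$ give:
\begin{enumerate}
\item[$(*)_1$] If $\alpha<\alpha'$ and $\rho(\alpha,\alpha')\le i$, then
$F_i(\alpha)=F_i(\alpha')\cap(\alpha+1)$.
\end{enumerate}
Let $\Omega=\mu\times\mu\times\mu$, ordered lexicographically. We call its
members weights, and call the first coordinate of a weight its level. For
$\alpha<\alpha'<\lambda$ let
\[
d(\alpha,\alpha')=\bigl(i,\ \otp F_i(\alpha'),\ \otp F_i(\alpha)\bigr)\in\Omega,
\qquad\text{where }i=\rho(\alpha,\alpha').
\]
\begin{enumerate}
\item[$(*)_2$] If $\alpha<\alpha'<\alpha''$, then
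$d(\alpha,\alpha'')\ne d(\alpha',\alpha'')$, and the larger of these two weights
is strictly above $d(\alpha,\alpha')$.
\end{enumerate}
[Why? The larger weight has level
$j=\max\{\rho(\alpha,\alpha''),\rho(\alpha',\alpha'')\}\ge\rho(\alpha,\alpha')$.
By $(*)_1$ we have
$\otp F_j(\alpha)<\otp F_j(\alpha')<\otp F_j(\alpha'')$. If the two weights have
the same level, they therefore differ in the third coordinate. The last
assertion is clear if $\rho(\alpha,\alpha')<j$, and otherwise follows by
comparing second coordinates.]
\begin{enumerate}
\item[$(*)_3$] If $A\in[\lambda]^\lambda$ and $i_0<\mu$, then there are
$\alpha\in A$, a weight $w$ of level $>i_0$, and
$A'\in[A\setminus(\alpha+1)]^\lambda$ such that $d(\alpha,\alpha')=w$ for all
$\alpha'\in A'$.
\end{enumerate}
[Why? Let $Y$ consist of the first $\mu$ members of $A$. For each
$\alpha'\in A$ above $Y$ choose $\alpha\in Y\setminus F_{i_0}(\alpha')$. There
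are only $\mu$ possibilities for the pair $(\alpha,d(\alpha,\alpha'))$.]

Let $A\in[\lambda]^\lambda$. We say that a sequence
$\langle x_\alpha:\alpha\in A\rangle$ of subsets of $\lambda$ \emph{escapes
above} $\varepsilon$ if for every $\zeta<\lambda$ we have
$x_\alpha\cap[\varepsilon,\zeta)=\emptyset$ for all large enough $\alpha\in A$.
This persists when we increase $\varepsilon$ or shrink $A$.
\begin{enumerate}
\item[$(*)_4$] If $x_\alpha\in[\lambda]^{<\mu}$ for $\alpha\in A$, then for some
$A'\in[A]^\lambda$ and $\varepsilon<\lambda$ the sequence
$\langle x_\alpha:\alpha\in A'\rangle$ escapes above $\varepsilon$.
\end{enumerate}
[Why? We may assume that all $x_\alpha$ have size less than one infinite regular
$\chi\le\mu$. For $\delta<\lambda$ of cofinality $\chi$ choose
$\alpha_\delta\in A\setminus\delta$. By Fodor's lemma there are $\varepsilon$
and a stationary set $S$ such that
$x_{\alpha_\delta}\cap\delta\subseteq\varepsilon$ for $\delta\in S$. Let
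$A'=\{\alpha_\delta:\delta\in S\}$.]

In both constructions below, each label $\tau$ will have a weight $w_\tau$,
whose level we denote by $i_\tau$.

\stage{D} A scheme when $\mu=\aleph_0$ and $\gb<\kappa$.

Let $\mathcal F\subseteq{}^\omega\omega$ be an unbounded family of size $\gb$,
closed under adding constants. Partition the countable limit ordinals into
stationary sets $E_w$ $(w\in\Omega)$. For each limit $\delta<\omega_1$ fix an
injection $e_\delta:\delta\to\omega$ and an increasing sequence
$\langle\delta_n:n<\omega\rangle$ cofinal in $\delta$, with $\delta_0=0$.

Let $I$ be the set of pairs $(\delta,f)$ with $\delta<\omega_1$ a limit and
$f\in\mathcal F$, so $|I|=\gb$. For $\tau=(\delta,f)$ let $w_\tau$ be the $w$
with $\delta\in E_w$, and put
\[
U_\tau=\bigcup_{n<\omega}\{\xi\in[\delta_n,\delta):e_\delta(\xi)\le f(n)\},
\qquad W_\tau=\{\alpha<\omega_1:F_{i_\tau}(\alpha)\subseteq U_\tau\}.
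\]
From $W_\tau\subseteq U_\tau$ and $(*)_1$ we get:
\begin{enumerate}
\item[$\circledast_1$]
\begin{enumerate}
\item[(a)] $W_\tau\subseteq\delta$, and $W_\tau\cap\zeta$ is finite for every
$\zeta<\delta$.
\item[(b)] If $\alpha'<\alpha''$, $\alpha''\in W_\tau$ and
$\rho(\alpha',\alpha'')\le i_\tau$, then $\alpha'\in W_\tau$.
\end{enumerate}
\end{enumerate}
Let $P_{\alpha,\alpha'}$ consist of the finite $u\subseteq I$ such that
$d(\alpha,\alpha')$ is the largest member of
\[
\{w_\tau:\tau\in u\text{ and }\alpha'\in W_\tau\}.
\]
\begin{enumerate}
\item[$\circledast_2$] Demand $\boxplus_1$ holds.
\end{enumerate}
[Why? Consider a counterexample, and let $w$ be the larger of the two distinct
weights $d(\alpha,\alpha'')$ and $d(\alpha',\alpha'')$. One of $u_2,u_3$ has a
member $\tau$ with $w_\tau=w$ and $\alpha''\in W_\tau$, and the other has no
such member. Hence $\tau\in u_1$. As $i_\tau\ge\rho(\alpha',\alpha'')$, we have
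$\alpha'\in W_\tau$. But $w_\tau>d(\alpha,\alpha')$ by $(*)_2$, contradicting
$u_1\in P_{\alpha,\alpha'}$.]
\begin{enumerate}
\item[$\circledast_3$] Demand $\boxplus_2$ holds.
\end{enumerate}
[Why? Shrinking $A$, we find $i_0<\omega$ such that $i_\sigma\le i_0$ whenever
$\alpha'\in A$ and $\sigma\in s_{\alpha'}$. Let $\alpha,w,A'$ be as in $(*)_3$,
and let $i$ be the level of $w$. We may assume that the finite sets
$F_i(\alpha')$, for $\alpha'\in A'$, form a $\Delta$-system whose root $R$ is
disjoint from $A'$.

Since $E_w$ is stationary, we can choose $\delta\in E_w$ such that for every
$\zeta<\delta$ some $\alpha'\in A'\cap\delta$ satisfies
$F_i(\alpha')\setminus R\subseteq[\zeta,\delta)$. Let $\alpha_n$ be such an
ordinal for $\zeta=\delta_n$; in particular $\delta_n\le\alpha_n<\delta$. Put
$g(n)=\max\{e_\delta(\xi):\xi\in F_i(\alpha_n)\}$. Choose $f\in\mathcal F$ such
that $f(n)\ge g(n)$ for infinitely many $n$, including $n=0$, and let
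\[
\tau=(\delta,f),\qquad Y=\{\alpha_n:f(n)\ge g(n)\}.
\]
Then $w_\tau=w$. We have $R\subseteq U_\tau$ because $\delta_0=0$ and
$f(0)\ge g(0)$. Also $F_i(\alpha_n)\setminus R\subseteq U_\tau$ whenever
$f(n)\ge g(n)$. So $Y$ is an infinite subset of $W_\tau$.

If $\sigma=(\delta',f')$ and $w_\sigma\ne w$, then $\delta'\ne\delta$, so
$W_\sigma\cap W_\tau$ is finite by $\circledast_1(a)$. Hence there is
$\alpha'\in Y$ which belongs to no $W_\sigma$ with $\sigma\in v_{\alpha,\tau}$
and $w_\sigma\ne w$. All labels in $s_{\alpha'}$ have weight below $w$. Thus
$\tau\notin s_{\alpha'}$, and every $u$ with
$\tau\in u\subseteq s_{\alpha'}\cup v_{\alpha,\tau}$ belongs to
$P_{\alpha,\alpha'}$.]

\stage{E} A scheme when $\Pr_1(\lambda,\lambda,\mu,\aleph_0)$ holds.

By a pointed set we mean a pair $(a,\xi)$ with $\xi\in a\in[\lambda]^{<\aleph_0}$.
A family of pointed sets is unbounded if the ordinals $\min(a)$, for $(a,\xi)$
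in the family, are unbounded in $\lambda$. We first use Shelah's method for
passing from $\Pr_1$ to $\Pr_0$, see \cite[Ch.~III, \S4]{Sh94}.
\begin{enumerate}
\item[$\oplus_1$] There are $c_0,c_1:[\lambda]^2\to2$ such that for any
unbounded families $\mathcal A,\mathcal B$ of pointed sets there are
$(a,\alpha')\in\mathcal A$ and $(b,\tau)\in\mathcal B$ with $a<b$ such that, for
all $\xi\in a$ and $\sigma\in b$,
\[
c_0(\xi,\sigma)=1\Leftrightarrow\sigma=\tau,\qquad
c_1(\xi,\sigma)=1\Leftrightarrow\xi=\alpha'.
\]
\end{enumerate}
[Why? Fix distinct $r_\xi\in{}^\mu2$ for $\xi<\lambda$. Let $\mathbf c$ witness
$\Pr_1(\lambda,\lambda,\mu,\aleph_0)$, where as colours we use the pairs
$(p_0,p_1)$ of finite partial functions from $\mu$ to $2$. If $\xi<\sigma$ and
$\mathbf c(\xi,\sigma)=(p_0,p_1)$, let $c_0(\xi,\sigma)=1$ iff
$p_0\subseteq r_\sigma$, and $c_1(\xi,\sigma)=1$ iff $p_1\subseteq r_\xi$.

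Given $\mathcal A,\mathcal B$, choose $(a_\zeta,\alpha_\zeta)\in\mathcal A$ and
$(b_\zeta,\tau_\zeta)\in\mathcal B$ for $\zeta<\lambda$ so that the sets
$a_\zeta\cup b_\zeta$ are $<$-increasing. For each $\zeta$ choose a finite
$p_0\subseteq r_{\tau_\zeta}$ contained in no other $r_\sigma$ with
$\sigma\in b_\zeta$, and a finite $p_1\subseteq r_{\alpha_\zeta}$ contained in
no other $r_\xi$ with $\xi\in a_\zeta$. The same pair $(p_0,p_1)$ is chosen for
$\lambda$ many $\zeta$. Among these there are $\zeta<\zeta'$ such that
$\mathbf c$ is constantly $(p_0,p_1)$ on $a_\zeta\times b_{\zeta'}$.]

Let $I=\lambda$. Assign to each $\tau\in I$ ordinals $t_\tau<\eta_\tau<\lambda$
and a weight $w_\tau$, so that every such triple is assigned to $\lambda$
labels. For $\eta\le\alpha'<\lambda$ and $i<\mu$ let
\[
\Pi(\eta,i,\alpha')=\{\alpha'\}\cup\{\min(F_j(\alpha')\setminus\eta):j\le i\}.
\]
This set is finite, because the minimum is a non-increasing function of $j$. We
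say that $\tau$ is \emph{active at} $\alpha'$ if
\[
\eta_\tau\le\alpha'<\tau,\qquad w_\tau=d(t_\tau,\alpha'),\qquad
c_0(\xi,\tau)=1\text{ for all }\xi\in\Pi(\eta_\tau,i_\tau,\alpha').
\]
\begin{enumerate}
\item[$\oplus_2$] Let $P_{\alpha,\alpha'}$ consist of the finite $u\subseteq I$
which have a member $\tau$, called a witness, such that:
\begin{enumerate}
\item[(a)] $t_\tau=\alpha$ and $\tau$ is active at $\alpha'$, so that
$w_\tau=d(\alpha,\alpha')$;
\item[(b)] if $\sigma\in u$ is active at $\alpha'$ and $t_\sigma\ne\alpha$, then
$w_\sigma<w_\tau$; if moreover $t_\sigma>\alpha$, then $c_1(t_\sigma,\tau)=0$;
\item[(c)] if $\sigma\in u$, $t_\sigma=\alpha$ and $\sigma>\alpha'$, then
$c_1(\alpha',\sigma)=1$;
\item[(d)] if $\sigma\in u$ and $t_\sigma=\alpha'$, then $w_\sigma<w_\tau$;
\item[(e)] if $\sigma,\sigma'\in u$, $t_\sigma=\alpha$ and
$t_{\sigma'}=\alpha'$, then there is no ordinal at which both are active.
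\end{enumerate}
\item[$\oplus_3$] Demand $\boxplus_1$ holds.
\end{enumerate}
[Why? Consider a counterexample, and let $\tau_2,\tau_3$ be witnesses for
$u_2,u_3$. Both are active at $\alpha''$, with $t_{\tau_2}=\alpha'$ and
$t_{\tau_3}=\alpha$. We have $\tau_2\in u_3\cup u_1$ and $\tau_3\in u_2\cup u_1$,
which leaves four cases.

If $\tau_2\in u_3$ and $\tau_3\in u_2$, clause (b) gives both
$w_{\tau_2}<w_{\tau_3}$ and $w_{\tau_3}<w_{\tau_2}$.

If $\tau_2\in u_3$ and $\tau_3\in u_1$, then $c_1(\alpha',\tau_3)$ is $0$ by
clause (b) for $u_3$, and is $1$ by clause (c) for $u_1$.

If $\tau_2\in u_1$ and $\tau_3\in u_2$, then clause (b) for $u_2$ and clause (d)
for $u_1$ give $d(\alpha,\alpha'')<d(\alpha',\alpha'')<d(\alpha,\alpha')$,
contrary to $(*)_2$.

If $\tau_2,\tau_3\in u_1$, clause (e) fails for $u_1$.]

To verify $\boxplus_2$, let $A$ and the sets $s_\alpha,v_{\alpha,\tau}$ be given.
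\begin{enumerate}
\item[$\oplus_4$] We make the following choices, in this order.
\begin{enumerate}
\item[(a)] Shrink $A$ and find $i_0<\mu$ so that $i_\sigma\le i_0$ whenever
$\alpha'\in A$ and $\sigma\in s_{\alpha'}$.
\item[(b)] Put $x_{\alpha'}=\bigcup\{\{\sigma,t_\sigma\}:\sigma\in s_{\alpha'}\}$.
By $(*)_4$, shrink $A$ so that
$\langle x_{\alpha'}\cup F_{i_0}(\alpha'):\alpha'\in A\rangle$ escapes above
some $\varepsilon_0\le\min(A)$.
\item[(c)] Take $\alpha,w,A'$ as in $(*)_3$, and let $i>i_0$ be the level of
$w$. Shrink $A'$ so that $\langle F_i(\alpha'):\alpha'\in A'\rangle$ escapes
above some $\eta>\alpha$.
\item[(d)] Let $T=\{\tau:(t_\tau,\eta_\tau,w_\tau)=(\alpha,\eta,w)\}$ and
\[
y_\tau=\{\tau\}\cup\bigcup\{\{\sigma,t_\sigma,\eta_\sigma\}:
\sigma\in v_{\alpha,\tau}\}.
\]
Shrink $T$ so that $\langle y_\tau:\tau\in T\rangle$ escapes above some
$\varepsilon_1$ with $\eta<\varepsilon_1\le\min(T)$.
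\item[(e)] Remove a bounded set from $A'$ so that every $\alpha'\in A'$
satisfies $\alpha'\ge\varepsilon_1$ and
\[
(x_{\alpha'}\cup F_{i_0}(\alpha'))\cap[\varepsilon_0,\varepsilon_1)=\emptyset,
\qquad F_i(\alpha')\cap[\eta,\varepsilon_1)=\emptyset.
\]
\end{enumerate}
\end{enumerate}
The sets $A'$ and $T$ have size $\lambda$. The pointed sets
\[
\bigl(\Pi(\eta,i,\alpha')\cup(x_{\alpha'}\setminus\varepsilon_0),\ \alpha'\bigr)
\quad(\alpha'\in A'),\qquad
(y_\tau\setminus\varepsilon_1,\ \tau)\quad(\tau\in T)
\]
form two unbounded families. Let $(a,\alpha')$ and $(b,\tau)$ be given by
$\oplus_1$, and write $s=s_{\alpha'}$ and $v=v_{\alpha,\tau}$. By our choices:
\begin{enumerate}
\item[$\oplus_5$]
\begin{enumerate}
\item[(a)] $\varepsilon_0\le\alpha<\eta<\varepsilon_1\le\min(a)$ and $a<b$.
\item[(b)] If $\sigma\in s$, then $i_\sigma\le i_0$, so $w_\sigma<w$. Moreover,
each of $\sigma,t_\sigma$ is below $\varepsilon_0$ or belongs to $a$.
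\item[(c)] If $\sigma\in v$, then each of $\sigma,t_\sigma,\eta_\sigma$ is below
$\varepsilon_1$ or belongs to $b$.
\end{enumerate}
\end{enumerate}
In particular $\tau\notin s$, and it suffices to prove:
\begin{enumerate}
\item[$\oplus_6$] If $\tau\in u\subseteq s\cup v$, then $\tau$ witnesses that
$u\in P_{\alpha,\alpha'}$.
\end{enumerate}
[Why? We check the clauses of $\oplus_2$.

Clause (a) holds since $\eta\le\alpha'<\tau$, $w=d(\alpha,\alpha')$ and
$\Pi(\eta,i,\alpha')\subseteq a$.

For (b), let $\sigma\in u$ be active at $\alpha'$ with $t_\sigma\ne\alpha$. Then
$\sigma\ne\tau$ and $\sigma>\alpha'$. If $\sigma\in v$, then $\sigma\in b$, so
$c_0(\alpha',\sigma)=0$, which is impossible as $\sigma$ is active at $\alpha'$.
Hence $\sigma\in s$ and $w_\sigma<w$. If $t_\sigma>\alpha$, then
$t_\sigma\in a$. As $t_\sigma<\alpha'$, we get $c_1(t_\sigma,\tau)=0$.

For (c), note that $t_\sigma=\alpha$ implies $\sigma\notin s$, by
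$\oplus_5(a),(b)$. So $\sigma\in v$, and $\sigma>\alpha'$ gives $\sigma\in b$.
Hence $c_1(\alpha',\sigma)=1$.

For (d), note that $t_\sigma=\alpha'$ implies $\sigma\notin v$, by
$\oplus_5(a),(c)$. So $\sigma\in s$ and $w_\sigma<w$.

For (e), suppose that $\sigma,\sigma'\in u$ are both active at $\alpha''$, with
$t_\sigma=\alpha$ and $t_{\sigma'}=\alpha'$. Then
$\alpha'<\alpha''<\min\{\sigma,\sigma'\}$. As in (c) and (d), we have
$\sigma\in v\cap b$ and $\sigma'\in s$, and so $\sigma'\in a$. Thus
\[
\rho(\alpha',\alpha'')=i_{\sigma'}\le i_0,\qquad
d(\alpha',\alpha'')=w_{\sigma'}<w=d(\alpha,\alpha').
\]
By $(*)_2$ we get $w_\sigma=d(\alpha,\alpha'')>w$. Therefore $\sigma\ne\tau$ and
$i_\sigma>i_0$. Next, $\alpha<\eta_\sigma\le\alpha''<\sigma'<\min(b)$, so
$\eta_\sigma\in[\varepsilon_0,\varepsilon_1)$ by $\oplus_5(c)$. The set
$F_{i_0}(\alpha')$ is an initial segment of $F_{i_0}(\alpha'')$, it is disjoint
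from $[\varepsilon_0,\varepsilon_1)$, and it contains $\alpha'\ge\varepsilon_1$.
Hence
\[
\xi:=\min(F_{i_0}(\alpha'')\setminus\eta_\sigma)
=\min(F_{i_0}(\alpha')\setminus\eta).
\]
The first expression shows that $\xi\in\Pi(\eta_\sigma,i_\sigma,\alpha'')$, so
$c_0(\xi,\sigma)=1$. The second shows that $\xi\in a$, so $c_0(\xi,\sigma)=0$
because $\sigma\in b\setminus\{\tau\}$. This is a contradiction.]

Thus a scheme exists in every case, and the theorem follows by Stage B.
\end{proof}

\section{A consistency theorem}

The consistency of $\omega_3\cdot\omega_1\to(\omega_3\cdot\omega_1,3)^2$ is due
to Shelah and Stanley \cite{SS93}. We need the upper bound for other pairs of
cardinals too, and together with GCH, so we include a proof.

\begin{theorem}\label{pos}
Let $\kappa$ be weakly compact and let $\lambda<\nu<\kappa$ be infinite regular
cardinals. Then $\kappa\cdot\lambda\to(\kappa\cdot\lambda,3)^2$ holds in $\bfV$,
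and also after forcing with the Levy collapse $\Col(\nu,{<}\kappa)$, which makes
$\kappa=\nu^+$.
\end{theorem}

\begin{proof}
Let $\mathbb P=\Col(\nu,{<}\kappa)$ and let $G\subseteq\mathbb P$ be generic.
For the assertion about $\bfV$, take both $\mathbb P$ and the forcing
$\mathbb Q$ below to be trivial. Stronger conditions are smaller.

Fix a triangle-free graph on $\lambda\times\kappa$ in $\bfV[G]$. For a vertex
$x$ and $\alpha<\lambda$, let $N_\alpha(x)$ be the set of $\beta<\kappa$ such
that $(\alpha,\beta)$ is joined to $x$.

\stage{A} Filters.

In $\bfV$, weak compactness gives an elementary embedding $\mathbf j:M\to M'$
with critical point $\kappa$, where $M,M'$ are transitive models of ZFC without
power set, both closed under sequences of length $<\kappa$, and $M$ contains
$\mathbb P$ and a name for the graph; see \cite[\S16]{Cu10}. We have
$\mathbf j(\mathbb P)=\mathbb P\times\mathbb Q$, where
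$\mathbb Q=\Col(\nu,[\kappa,\mathbf j(\kappa)))$, and $\mathbf j(p)=(p,1)$ for
$p\in\mathbb P$. The forcing $\mathbb P$ adds no $\lambda$-sequences. So in
$\bfV[G]$ we have $2^\lambda<\kappa$, and decreasing sequences in $\mathbb Q$ of
length at most $\lambda$ have lower bounds.

For $q\in\mathbb Q$ let $R_q\in\bfV$ be the set of pairs $(p,\dot Z)$ such that
$p\in\mathbb P$, $\dot Z\in M$ is a name for a subset of $\kappa$, and
$(p,q)$ forces $\kappa\in\mathbf j(\dot Z)$ over $M'$. In $\bfV[G]$, let $D(q)$
consist of the subsets of $\kappa$ which include $\dot Z[G]$ for some
$(p,\dot Z)\in R_q$ with $p\in G$. As usual, $D(q)^+$ is the family of subsets
of $\kappa$ which meet every member of $D(q)$.
\begin{enumerate}
\item[$\odot$]
\begin{enumerate}
\item[(a)] $D(q)$ is a proper $\kappa$-complete filter containing the co-bounded
sets, and $r\le q$ implies $D(q)\subseteq D(r)$.
\item[(b)] If $N_\alpha(x)\in D(q)^+$, then $N_\alpha(x)\in D(r)$ for some
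$r\le q$.
\end{enumerate}
\end{enumerate}
[Why? Monotonicity and the assertion on co-bounded sets are immediate. If
$\dot Z[G]=\emptyset$, then some $p'\in G$ forces this, so $(p',1)$ forces
$\mathbf j(\dot Z)=\emptyset$. Hence $\emptyset\notin D(q)$.

By the $\kappa$-chain condition, any subset of $R_q$ of size $<\kappa$ in
$\bfV[G]$ is included in some $Y\subseteq R_q$ of size $<\kappa$ from $\bfV$.
Then $Y\in M$ and $\mathbf j(Y)=\{\mathbf j(y):y\in Y\}$. Let $\dot Z_*\in M$
name the intersection of $\kappa$ with all $\dot Z[G]$ such that
$(p,\dot Z)\in Y$ for some $p\in G$. Then $(1,\dot Z_*)\in R_q$, which proves
$\kappa$-completeness.

For (b), let $\dot Z\in M$ name $N_\alpha(x)$. Densely many $p\in\mathbb P$,
and so some $p\in G$, satisfy one of the following: $(p,\dot Z)\in R_r$ for some
$r\le q$, or $(p,q)$ forces $\kappa\notin\mathbf j(\dot Z)$. The second
alternative would put $\kappa\setminus N_\alpha(x)$ in $D(q)$.]

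\stage{B} The independent set.

We work in $\bfV[G]$. For distinct $\alpha,\alpha'<\lambda$ and $q\in\mathbb Q$
let
\[
Z_{\alpha,\alpha'}(q)=\{\beta'<\kappa:N_\alpha((\alpha',\beta'))\in D(q)^+\}.
\]
\begin{enumerate}
\item[$\boxplus_1$] There are $q_\alpha\in\mathbb Q$ $(\alpha<\lambda)$ such
that every ordered pair $(\alpha,\alpha')$ of distinct ordinals below $\lambda$
satisfies one of:
\begin{enumerate}
\item[(a)] $Z_{\alpha,\alpha'}(q_\alpha)\notin D(q_{\alpha'})^+$;
\item[(b)] $Z_{\alpha,\alpha'}(r)\in D(r')^+$ for all $r\le q_\alpha$ and
$r'\le q_{\alpha'}$.
\end{enumerate}
\end{enumerate}
[Why? Clause (a) persists when the conditions are strengthened. Treat the pairs
in $\lambda$ steps, each time strengthening the two conditions so as to obtain
(a) if this is possible. Take lower bounds at limit steps and at the end.]

For a vertex $x$ let $T(x)=\{\alpha<\lambda:N_\alpha(x)\in D(q_\alpha)^+\}$.
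\begin{enumerate}
\item[$\boxplus_2$] No pair of distinct members of $T(x)$ satisfies
$\boxplus_1(b)$.
\end{enumerate}
[Why? Suppose that $(\alpha,\alpha')$ does. Choose $r\le q_\alpha$ and
$r'\le q_{\alpha'}$ with $N_\alpha(x)\in D(r)$ and $N_{\alpha'}(x)\in D(r')$.
There is $\beta'\in Z_{\alpha,\alpha'}(r)\cap N_{\alpha'}(x)$, and then there is
$\beta\in N_\alpha((\alpha',\beta'))\cap N_\alpha(x)$. The vertices
$x,(\alpha',\beta'),(\alpha,\beta)$ form a triangle.]

As $2^\lambda<\kappa$, for each $\alpha'$ there are
$B_{\alpha'}\in D(q_{\alpha'})^+$ and $T_{\alpha'}\subseteq\lambda$ such that
$T((\alpha',\beta'))=T_{\alpha'}$ for all $\beta'\in B_{\alpha'}$. Draw an arrow
from $\alpha'$ to $\alpha$ when $\alpha\in T_{\alpha'}\setminus\{\alpha'\}$. In
this case $B_{\alpha'}\subseteq Z_{\alpha,\alpha'}(q_\alpha)$, so
$(\alpha,\alpha')$ satisfies $\boxplus_1(b)$. By $\boxplus_2$ the arrows form no
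transitive triangle. Every tournament on four vertices contains a transitive
triangle, so no four ordinals are pairwise connected by arrows. By the
Dushnik--Miller theorem, some $A\in[\lambda]^\lambda$ spans no arrow.

Now choose distinct vertices in $\kappa$ steps, devoting $\kappa$ steps to each
$\alpha\in A$. At a step devoted to $\alpha$, choose a new vertex in
$\{\alpha\}\times B_\alpha$ which is joined to no earlier chosen vertex $x$ of
another column. This is possible by $\odot(a)$, since each such $x$ has
$\alpha\notin T(x)$. Finally, use $\kappa\to(\kappa,3)^2$ to thin out the chosen
part of each column to an independent set of size $\kappa$. The result is an
independent set of type $\kappa\cdot\lambda$.
\end{proof}

\begin{conclusion}\label{con}
1) Let $\lambda$ be the successor of an infinite regular cardinal and let
$\kappa>\lambda$ be regular, with $\gb<\kappa$ if $\lambda=\aleph_1$. If
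$\kappa\cdot\lambda\to(\kappa\cdot\lambda,3)^2$, then $\kappa$ is weakly compact
in $\bfL$.

\noindent
2) For $1\le m$ and $m+2\le n<\omega$, the following are equiconsistent over
ZFC:
\begin{enumerate}
\item[(a)] there is a weakly compact cardinal;
\item[(b)] GCH and $\omega_n\cdot\omega_m\to(\omega_n\cdot\omega_m,3)^2$;
\item[(c)] $\gb<\aleph_n$ and
$\omega_n\cdot\omega_m\to(\omega_n\cdot\omega_m,3)^2$.
\end{enumerate}
If $m\ge2$, the demand $\gb<\aleph_n$ can be omitted from (c).

\noindent
3) Assume $\bfV=\bfL$. If $\lambda$ is an infinite successor cardinal and
$\kappa>\lambda$ is regular, then
$\kappa\cdot\lambda\to(\kappa\cdot\lambda,3)^2$ if and only if $\kappa$ is
weakly compact.
\end{conclusion}

\begin{proof}
1) Combine \ref{main} and \ref{f1}(1).

\noindent
2) A weakly compact cardinal $\kappa$ is weakly compact in $\bfL$. Forcing over
$\bfL$ with $\Col(\omega_{n-1},{<}\kappa)$ gives a model of GCH with
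$\kappa=\aleph_n$, and this model satisfies (b) by \ref{pos}. Clearly (b)
implies (c). By part (1), clause (c) implies that (a) holds in $\bfL$, and for
$m\ge2$ this does not use $\gb<\aleph_n$.

\noindent
3) In $\bfL$ we have CH, and $\square_\mu$ for every infinite $\mu$. So
\ref{f1}(1) and \ref{main} give one direction, and \ref{pos} gives the other.
\end{proof}

\begin{remark}
For $\kappa=\lambda^+$, Conclusion \ref{con}(1) gives a lower bound, but the
collapse in \ref{pos} does not give an upper bound. In particular we do not know
whether $\omega_2\cdot\omega_1\to(\omega_2\cdot\omega_1,3)^2$ is consistent.
\end{remark}

\end{document}
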